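# A Method for Detecting Interdependences with Optimal Robustness to Outliers: Application to Coupled Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a directed nearest-neighbour measure of interdependence between two time series. For typical smooth invertible systems its limit is unchanged by outliers of any size and position, up to any prescribed fraction below one half of the sampling times. No method can tolerate a larger fraction. By comparison, the measure of Arnhold et al. and its rank-based successor can be taken over by a fraction $1/m$, where $m$ is the embedding dimension. The new measure converges to the share of one signal's degrees of freedom that the other also contains. It identifies the driver whenever the response adds dimension. If one system has completely positive entropy, it vanishes only for independent signals. The underlying stability inequality holds for arbitrary time series. All results are analytical.

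*Keywords:* nonlinear interdependence, breakdown point, delay embedding, information dimension

## 1. Introduction

Whether two signals depend on each other, and which one drives, is a recurring question in physiology, ecology and climate research. Recordings in these fields contain small errors at every sample and gross errors at some samples. In electroencephalograms the latter include stimulation pulses, amplifier saturation and dropouts. They are often regular and common to several channels, so they can imitate the dependence that is being sought.

Arnhold, Grassberger, Lehnertz and Elger [1], building on work on generalized synchronization [2,3], asked whether times that are neighbours in the delay space of one signal are also close in that of the other. Their measures $S$ and $H$ are asymmetric. They chose $S$ partly for its resistance to shot noise, and argued that its asymmetry reflects the numbers of active degrees of freedom. Later work examined this interpretation [4] and reduced the bias by renormalizing distances ($M$, [5]) or replacing them with ranks ($L$, [6]). Convergent cross mapping [7] uses the same neighbours for prediction.

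A second line of work compares the dimensions $D_X$ and $D_Y$ of the two signals with their joint dimension $D_{XY}$ [8–11]. In particular, Benkő et al. classify causal relations by these three numbers [11], and have proposed medians of local estimates to stabilize dimension estimation [12].

All these methods compare delay vectors in a norm. One bad sample enters $m$ vectors, so a fraction $1/m$ of bad samples can spoil every vector. Ranks and medians taken afterwards do not repair this. The effect is the time series form of the propagation of cellwise outliers [13]. It cannot be avoided by taking $m$ small, since $m$ must be at least the attractor dimension. We know of no earlier directed measure of this kind with a proven tolerance to outliers that is independent of the dimension.

In this paper we construct one, and its tolerance is the largest possible. We assume nothing about the positions or values of the outliers, which may be chosen by an opponent who knows the signals and the method. The measure and a general stability theorem are given in Sec. 2. In Sec. 3 we find its limit for coupled dynamical systems and prove optimality. Sec. 4 discusses the scope of the results.

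## 2. Outline of the Method

Let $x_t$ and $y_t$ be recorded for $t=2-m,\dots,N$. We write $z_t$ for $x_t$, for $y_t$, or for the pair $(x_t,y_t)$, and form the delay vectors $\mathbf z_n=(z_{n-m+1},\dots,z_n)$, $n=1,\dots,N$. Throughout, $|\cdot|$ is the maximum norm. For $I\subset\{1,\dots,m\}$, $\mathbf a_I$ consists of the components of $\mathbf a$ with indices in $I$.

For two vectors $\mathbf a,\mathbf b$ define

$$\rho_\ell(\mathbf a,\mathbf b)=\text{the $\ell$-th smallest of }\ |a_1-b_1|,\dots,|a_m-b_m|. \tag{1}$$

Thus $\rho_\ell\le r$ means that the vectors agree to within $r$ in at least $\ell$ places. Let $R_{n,\ell}$ be the $k$-th smallest of the numbers $\rho_\ell(\mathbf z_n,\mathbf z_j)$, $j=1,\dots,N$. We take the lower median over *both* indices, and convert it to a dimension:

$$R=\operatorname*{median}_{n\le N,\ \ell\le m}R_{n,\ell},\qquad \hat D=\frac{\log(k/N)}{\log R}. \tag{2}$$

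The three choices of $z$ give $\hat D_X,\hat D_Y,\hat D_{XY}$. Our measure is

$$\Gamma(X|Y)=\frac{\hat D_X+\hat D_Y-\hat D_{XY}}{\hat D_X}, \tag{3}$$

and $\Gamma(Y|X)$ has $\hat D_Y$ in the denominator. In the setting of Sec. 3 we will have $0<R<1$ for small $k/N$, so these expressions are well defined.

The idea behind eq. (2) is that an outlier still enters $m$ vectors, but shifts the ranks $\ell$ in each by only one. To make this precise, let $\nu$ be any probability distribution of delay vectors. Let $L_\nu(\mathbf a;r,p)$ be the largest $\ell$ for which

$$\nu\{\mathbf b:\rho_\ell(\mathbf a,\mathbf b)\le r\}\ge p,$$

or zero if there is none, and put

$$F_\nu(r,p)=\frac1m\int L_\nu(\mathbf a;r,p)\,d\nu(\mathbf a). \tag{4}$$

If $\nu$ is the empirical distribution of the $\mathbf z_n$ and $p=k/N$, then $F_\nu(r,p)$ is the fraction of pairs $(n,\ell)$ with $R_{n,\ell}\le r$. Hence $R$ is the least $r$ with $F_\nu(r,p)\ge1/2$.

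**Theorem 1.** *Let $\mathbf a,\mathbf a'$ be jointly distributed random vectors with distributions $\nu,\nu'$. Let $r>0$, and let $e$ be the expected fraction of indices $i$ with $|a_i-a_i'|>r$. Then for all $p,p'\in(0,1]$,*

$$F_{\nu'}(6r,p')\ \ge\ F_\nu(r,p)-e-6^m\,p'/p. \tag{5}$$

*Proof.* For each index set $I$, call a point $\mathbf c$ *heavy* if

$$\nu\{\mathbf b:|\mathbf b_I-\mathbf c|\le r\}\ge2^{-m}p.$$

Heavy points more than $2r$ apart have disjoint balls of radius $r$. A maximal family of such points therefore has at most $2^m/p$ members, which we call centres. Every heavy point lies within $2r$ of a centre.

Let $\ell=L_\nu(\mathbf a;r,p)$. The set $\{\mathbf b:\rho_\ell(\mathbf a,\mathbf b)\le r\}$ is the union of the sets $\{|\mathbf b_I-\mathbf a_I|\le r\}$ with $|I|=\ell$, and there are at most $2^m$ of these. So $\mathbf a_I$ is heavy for some $I$ of size $\ell$. (For $\ell=0$ take $I$ empty, with a single trivial centre.) Choose the first such $I$, and the first centre $\mathbf c$ within $2r$ of $\mathbf a_I$. Put

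$$J=\{i\in I:|a_i-a_i'|\le r\}.$$

Then $\mathbb E|J|\ge mF_\nu(r,p)-me$.

There are $3^m$ pairs $J\subset I$, so the label $(I,J,\mathbf c)$ takes at most $6^m/p$ values. The values of probability less than $p'$ thus have total probability at most $6^mp'/p$.

Consider any other value. For every outcome with this label, $\mathbf a'_J$ is within $3r$ of $\mathbf c_J$. Any two such outcomes therefore agree on $J$ to within $6r$. Together they have probability at least $p'$, so each satisfies $L_{\nu'}(\mathbf a';6r,p')\ge|J|$. Taking expectations and dividing by $m$ gives eq. (5). ∎

Now let two records differ at no more than $\varepsilon N$ sampling times, and pair their delay vectors at a uniformly random time. Each sample occurs in at most $m$ vectors, so $e\le\varepsilon$ for every $r$. Apart from fixed factors in $r$ and $k$ and an arbitrarily small remainder, the outliers shift the quantile level of the radii by $\varepsilon$ rather than $m\varepsilon$. This holds in both directions and requires neither determinism nor stationarity.

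We add some comments on the definition.

(a) The dissimilarity (1) is the "$n$-match difference" of Tung et al. [14], who also combined several ranks in database searches. It is related to the least median of squares [15]. Estimating dimensions from radii at fixed mass is classical [16]. The new elements are the joint median in eq. (2) and the inequality (5).

(b) Both indices in the median are needed. With $\ell\approx m/2$ fixed, one could make $R$ vanish by setting just over half of the samples to a constant, periodically, in just over half of the record. The tolerance would be about $1/4$.

(c) Excluding temporal neighbours within $w$ steps gives radii between those for $k$ and $k+2w+1$. The limits below are unaffected if $w=O(k)$.

(d) Direct evaluation takes $O(N^2m\log m)$ operations. The outliers never have to be located.

## 3. Application

### 3.1 Data Model

Consider a $C^2$ map $\omega_{t+1}=T(\omega_t)$ of $\mathbb R^d$ whose variables are grouped into subsystems. We observe two subsystems $u$ and $v$ through $x_t=f(u_t)$ and $y_t=g(v_t)$. The functions $f,g$ are $C^2$ with nowhere vanishing gradients; they may simply be coordinates.

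Let $\omega^X$ consist of $u$ and all subsystems that act on it, directly or indirectly. It evolves autonomously under a map $T_X$. Define $\omega^Y$ and $T_Y$ likewise, and discard variables that belong to neither. This covers uncoupled systems, one-way and mutual coupling, and hidden common drivers.

As in every embedding theorem, exceptional systems must be excluded. We add to each equation for $u$ a polynomial in $\omega^X$, and to each equation for $v$ a polynomial in $\omega^Y$, all of degree at most $4m$. This does not change which subsystems lie upstream of which. A statement holds for *typical* systems if it holds for Lebesgue almost every choice of the coefficients, which includes arbitrarily small ones. From now on $T$ denotes the perturbed map.

The system is in a stationary state $\mu$, with marginals $\mu_X,\mu_Y$, that satisfies the following hypothesis.

**(H)** The measure $\mu$ is invariant, ergodic and compactly supported. On the supports of $\mu_X$ and $\mu_Y$, the maps $T_X$ and $T_Y$ are one-to-one and have invertible derivatives. The measures $\mu_X,\mu_Y,\mu$ have exact dimensions $D_X,D_Y,D_{XY}>0$.

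Exact dimension $D$ means that the ball of radius $r$ around almost every point has mass $r^{D+o(1)}$ as $r\to0$. Every compactly supported ergodic measure of a $C^2$ diffeomorphism with no zero Lyapunov exponent has an exact dimension [17].

The record is produced in two steps. First, measurement errors $\xi_t$ are added, with mean size $\sigma=N^{-1}\sum_t|\xi_t|$. Then the values of one or both channels are replaced arbitrarily at up to $\varepsilon N$ sampling times.

### 3.2 Parameter Selection

We require

$$\varepsilon<\frac12-\frac{2d}{m}. \tag{6}$$

Any $\varepsilon<1/2$ is allowed once $m>4d/(1-2\varepsilon)$.

The neighbourhoods must be small, but larger than the errors due to noise and finite sampling. Compare the stationary distribution of the ideal pair delay vectors with their empirical distribution *before* the outliers are inserted. Let $\delta$ be the least value of $\mathbb E\,m^{-1}\sum_i|a_i-b_i|$ over all couplings of these two distributions. We require

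$$\frac kN\to0,\qquad \delta\le\Big(\frac kN\Big)^{\beta}\quad\text{for some fixed }\beta>\frac1{\min(D_X,D_Y)}. \tag{7}$$

We have $\delta\le\delta_0+\sigma$, where $\delta_0$ is the value without noise. By the ergodic theorem and compactness, $\delta_0\to0$ for almost every orbit. So if $\sigma\to0$, eq. (7) holds whenever $k/N$ decreases slowly enough. No mixing is needed.

An explicit choice is available if the covariances of Lipschitz functions at lag $n$ are at most $Cn^{-b}$ times the product of their Lipschitz norms, for some $0<b<1$. Take a partition of unity by hat functions on a grid of mesh $h$. There are $O(h^{-d})$ relevant functions, and the time average of each has standard deviation $O(h^{-1}N^{-b/2})$. Moving both the empirical and the invariant measure to the grid costs $O(h)$. Since delay vectors are Lipschitz functions of the state,

$$\mathbb E\,\delta_0=O\big(h+h^{-d-1}N^{-b/2}\big)=O\big(N^{-b/(2d+4)}\big)\quad\text{for }h=N^{-b/(2d+4)}.$$

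Thus $k=\lceil Ne^{-\sqrt{\log N}}\rceil$ satisfies eq. (7) with probability tending to one, whatever $b$ and the dimensions are, if $\sigma$ is zero or decays like a power of $N$.

### 3.3 Data Representation

We do not know which samples are intact, so *every* set of $2d+1$ samples in a window has to represent the state. This includes the state of the driver when only the response is observed.

Embedding theorems are known for consecutive samples [18,19], forced systems [20], irregular sampling [21,22] and randomly erased coordinates [23]. Redundancy of this kind is also used to correct sensor errors in known linear systems [24]. We prove the version we need by the usual transversality argument. Write $x_i(\omega)$ for the observation $i$ steps after the state $\omega^X=\omega$.

**Lemma.** *For typical systems and every $\mu$ satisfying* (H), *the following holds. For $\mu_X$-almost every $\omega$ and every $I\subset\{1,\dots,m\}$ with $|I|\ge2d+1$, there is $c>0$ such that*

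$$|\mathbf x_I(\omega)-\mathbf x_I(\omega')|\ge c\,|\omega-\omega'|\qquad\text{for all }\omega'\in\operatorname{supp}\mu_X. \tag{8}$$

*The same holds for $y$.*

*Proof.* It suffices to treat $|I|=2d+1$. Let $\theta\in\mathbb R^A$ collect all polynomial coefficients, let $\omega_i=T_X^i\omega$, and let $\|\cdot\|$ be the Euclidean norm.

*Pairs of states.* Call $(\theta,\omega,\omega')$ admissible if, for each $i<m$, one of the points $\omega_i,\omega_i'$ differs from all other entries of the list $\omega_0,\dots,\omega_i,\omega'_0,\dots,\omega'_i$. This is an open condition. We claim that at admissible points the functions $x_i(\omega)-x_i(\omega')$, $i\in I$, have linearly independent gradients in $\theta$.

Fix $i\in I$, and suppose that $\omega_{i-1}$ is the distinguished point at time $i-1$; the other case is symmetric. Let

$$\varphi(s)=\prod_w\|s-w\|^2,$$

where $w$ runs over the other entries of the list up to time $i-1$. Its degree is below $4m$. Add $\lambda\,\varphi\,\nabla f(u_i)$ to the equations for $u$, where $\lambda$ is a parameter and $\nabla f(u_i)$ is held fixed.

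This leaves $\omega_0,\dots,\omega_{i-1}$ and $\omega'_0,\dots,\omega'_i$ unchanged. So the differences at times before $i$ are unchanged, while the difference at time $i$ has derivative $\varphi(\omega_{i-1})\|\nabla f(u_i)\|^2\ne0$ at $\lambda=0$. These perturbations, one for each $i\in I$, give a triangular matrix with nonzero diagonal. This proves the claim.

The admissible solutions of $\mathbf x_I(\omega)=\mathbf x_I(\omega')$ therefore form a $C^1$ manifold of dimension at most $A+2d-(2d+1)<A$. Its projection to $\mathbb R^A$ has measure zero. For typical $\theta$ there are thus no admissible solutions.

*Tangent vectors.* Consider the open set of $(\theta,\omega,\zeta)$ for which $\omega_0,\dots,\omega_{m-1}$ are distinct and the vectors $\zeta_i=DT_X^i(\omega)\zeta$, $i<m$, are nonzero. Repeat the argument for the $C^1$ functions $Dx_i(\omega)\zeta$, using

$$\varphi(s)=\langle s-\omega_{i-1},\zeta_{i-1}\rangle\prod_{j\le i-2}\|s-\omega_j\|^2.$$

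This leaves $\omega_0,\dots,\omega_i$ and $\zeta_0,\dots,\zeta_{i-1}$ unchanged, and changes $Dx_i(\omega)\zeta$ at a nonzero rate. The matrix is again triangular, and the dimension count is the same. For typical $\theta$, $D\mathbf x_I(\omega)\zeta\neq0$ throughout this open set.

*Conclusion.* Since $\mu_X$ is ergodic with positive dimension, almost every $\omega$ is nonperiodic. Take such an $\omega$ in the support, and any other $\omega'$ in the support. By injectivity, $\omega_i$ can equal another entry of the list up to time $i$ only if $\omega'=\omega_s$ for some $s\ge1$. In that case $\omega'_i=\omega_{i+s}$ differs from all other entries. The pair is therefore admissible, and $\mathbf x_I(\omega')\ne\mathbf x_I(\omega)$.

Since $DT_X$ is invertible along the orbit, the second step shows that $D\mathbf x_I(\omega)$ is injective. This gives eq. (8) near $\omega$, and compactness gives it on the rest of the support. ∎

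The reverse of eq. (8) holds with another constant, because $\mathbf x_I$ is Lipschitz on the support. Using the Lemma for both channels gives the same two bounds for $(\mathbf x_I,\mathbf y_I)$ as a function of the full state.

Let $\nu$ be the stationary distribution of ideal delay vectors for $x$, for $y$ or for the pair, and let $D$ be the corresponding dimension. The two bounds show that, for $\nu$-almost every $\mathbf a$,

$$\nu\{\mathbf b:|\mathbf b_I-\mathbf a_I|\le r\}=r^{D+o(1)}\qquad\text{for every } I \text{ with } |I|\ge2d+1. \tag{9}$$

### 3.4 Results

**Theorem 2.** *Assume eq. (6). Take a typical system, a measure satisfying* (H), *and $\beta$ as in eq. (7). For every $\eta>0$ there is $p_0>0$ with the following property. If $k/N\le p_0$ and $\delta\le(k/N)^\beta$, then after arbitrary changes at up to $\varepsilon N$ sampling times, $\hat D_X,\hat D_Y,\hat D_{XY}$ are within $\eta$ of $D_X,D_Y,D_{XY}$. Hence under eq. (7),*

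$$\Gamma(X|Y)\to\frac{D_X+D_Y-D_{XY}}{D_X}, \tag{10}$$

*uniformly over all such changes, and likewise for $\Gamma(Y|X)$.*

The limit contains no bias that depends on $\varepsilon$.

*Proof.* Let $\nu$ and $D$ be as in eq. (9), and put $p=k/N$. Since $D_{XY}\ge\max(D_X,D_Y)$, we have $\beta>1/D$ in all three cases.

Fix constants $C,C',\alpha>0$ and let $p\to0$. If $\alpha<1/D$, eq. (9) with $|I|=m$ shows that eventually $L_\nu(\mathbf a;Cp^\alpha,C'p)=m$ for almost every $\mathbf a$. If $\alpha>1/D$, the set $\{\mathbf b:\rho_{2d+1}(\mathbf a,\mathbf b)\le Cp^\alpha\}$ is a finite union of sets of mass $p^{\alpha D+o(1)}=o(p)$. So eventually $L_\nu\le2d$. By bounded convergence,

$$F_\nu(Cp^\alpha,C'p)\to1\quad(\alpha<1/D),\qquad \limsup_{p\to0} F_\nu(Cp^\alpha,C'p)\le\frac{2d}m\quad(\alpha>1/D). \tag{11}$$

Let $\tilde\nu$ be the empirical distribution of the final record. Couple $\nu$ optimally with the record before outliers are inserted, and then pass to the final vector at the same time index. By Markov's inequality, this coupling has $e\le\varepsilon+\delta/r$.

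Choose $\kappa>0$ with $\varepsilon+2d/m+\kappa<1/2$, and put $K=6^m/\kappa$. Theorem 1, applied in both directions, gives

$$F_{\tilde\nu}(6r,p)\ge F_\nu(r,Kp)-\varepsilon-\delta/r-\kappa,$$

$$F_{\tilde\nu}(r,p)\le F_\nu(6r,p/K)+\varepsilon+\delta/r+\kappa.$$

For $r=p^\alpha$ with $\alpha<\beta$ we have $\delta/r\le p^{\beta-\alpha}\to0$. Choose $0<\alpha_1<1/D<\alpha_2<\beta$. By eq. (11), for small $p$ the first right-hand side exceeds $1/2$ at $r=p^{\alpha_1}$, and the second is below $1/2$ at $r=p^{\alpha_2}$. Hence

$$p^{\alpha_2}<R\le6p^{\alpha_1}.$$

How small $p$ must be does not depend on the record. Since $\alpha_1$ and $\alpha_2$ can be arbitrarily close to $1/D$, the claim follows. ∎

Three examples show what the limit means and why the assumptions on the errors are needed.

#### 3.4.1 First Example: Driver and Response

Let $u$ act on $v$, but not conversely. Then $\omega^Y$ is the full state, so $D_{XY}=D_Y$ and

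$$\Gamma(X|Y)\to1,\qquad\Gamma(Y|X)\to D_X/D_Y\le1.$$

The direction is identified whenever $D_Y>D_X$. This includes weak generalized synchronization $v=\Psi(u)$, when $\Psi$ is rough enough for the measure on its graph to have a larger dimension than $\mu_X$. With mutual coupling both limits are 1. These dimension relations are those used in [10,11]. Theorem 2 makes them observable when nearly half of the samples are wrong.

For a concrete case, take two solenoid attractors in $\mathbb R^3$ with angle doubling and contraction rate below $1/2$. Add small typical polynomials, including terms by which $u$ acts on $v$. The joint attractor remains hyperbolic and mixing, and carries a Sinai–Ruelle–Bowen measure [25] satisfying (H). The Ledrappier–Young formulas [26] give $D_X<2$, whereas $D_Y\ge2$ because there are two unstable directions. So the driver is identified however weak the coupling is. Without the coupling terms the measure is a product, and both limits are 0.

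#### 3.4.2 Second Example: Weak Interdependence

A principal aim of [1] was to detect dependence without assuming a functional relation. Additivity of dimensions does not imply independence in general: two chaotic systems may share only a period-two alternation between bands. The next result excludes such cases under a standard condition.

Write $\mathsf H$ for Shannon entropy. A system is a *K-system*, or has completely positive entropy, if for every finite partition $\mathcal P$,

$$\mathsf H\Big(\mathcal P\,\Big|\,\bigvee_{j\ge n}T^{-j}\mathcal P\Big)\to\mathsf H(\mathcal P)\qquad(n\to\infty).$$

The Sinai–Ruelle–Bowen measures of mixing hyperbolic attractors have this property [25].

**Theorem 3.** *In the setting of Theorem 2, suppose that $(T_X,\mu_X)$ is a K-system. Then the limits of $\Gamma(X|Y)$ and $\Gamma(Y|X)$ are zero if the ideal signals are independent, and positive otherwise.*

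The entropy argument is a version of Berg's principle that, for K-systems, additive entropy forces independence [27].

*Proof.* Put $\Delta=D_X+D_Y-D_{XY}$. For independent signals the distribution of the pair delay vectors is a product. Masses of balls then multiply, and eq. (9) gives $\Delta=0$.

Now let the signals be dependent. Then $\omega^X$ and $\omega^Y$ are dependent, since they determine the futures of the two stationary signals. Boxes with boundaries of measure zero form a generating $\pi$-system. So there are finite partitions $\mathcal P$ of $\omega^X$-space and $\mathcal Q$ of $\omega^Y$-space, with null boundaries, such that $\mathsf H(\mathcal P|\mathcal Q)<\mathsf H(\mathcal P)$.

Let $h_n$ be the entropy rate of $\mathcal P$ under $T_X^n$. Then

$$h_n=\mathsf H\Big(\mathcal P\,\Big|\,\bigvee_{j\ge1}T_X^{-jn}\mathcal P\Big)\ge\mathsf H\Big(\mathcal P\,\Big|\,\bigvee_{j\ge n}T_X^{-j}\mathcal P\Big).$$

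By the K-property we can fix $n$ with $\gamma=h_n-\mathsf H(\mathcal P|\mathcal Q)>0$.

Let $U_r,V_r$ be the cells containing $\omega^X,\omega^Y$ in a grid of mesh $r$. For a compactly supported measure of exact dimension $D$, the entropy of the cell is $(D+o(1))\log(1/r)$ [28]. The mutual information of the cells therefore satisfies

$$\mathsf I(U_r;V_r)=(\Delta+o(1))\log(1/r). \tag{12}$$

Let $\Lambda>1$ be a Lipschitz constant for both maps on the supports, and put

$$t=\Big\lfloor\frac{\log(1/r)}{2n\log\Lambda}\Big\rfloor.$$

Let $P$ and $Q$ be the sequences of $\mathcal P$-labels and $\mathcal Q$-labels at times $0,n,\dots,(t-1)n$. By stationarity and subadditivity, $\mathsf H(P)\ge th_n$ and $\mathsf H(P|Q)\le t\,\mathsf H(\mathcal P|\mathcal Q)$. Thus $\mathsf I(P;Q)\ge t\gamma$.

Points of the support in one cell stay within $\sqrt r$ of each other up to time $tn$. So each label in $P$ can be predicted from $U_r$, unless the state at that time lies within $\sqrt r$ of a boundary of $\mathcal P$. By invariance this exception has the same probability at all times, and the probability tends to zero with $r$. Fano's inequality, applied to each label, gives $\mathsf H(P|U_r)=o(t)$. Likewise $\mathsf H(Q|V_r)=o(t)$. Therefore

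$$\mathsf I(U_r;V_r)\ge\mathsf I(P;Q)-\mathsf H(P|U_r)-\mathsf H(Q|V_r)\ge t\gamma-o(t).$$

Comparison with eq. (12) gives $\Delta\ge\gamma/(2n\log\Lambda)>0$. ∎

#### 3.4.3 Third Example: The Limits of Robustness

*Earlier measures fail at the fraction $1/m$.* Take any two signals and $N\ge(k+1)m$. At the times $t=jm$ set $x_t=y_t=Bs_j$, where the numbers $s_j\in[1,2)$ have distinct pairwise distances.

As $B\to\infty$, each delay vector divided by $B$ tends to a vector with one nonzero component. Two such limits are at Euclidean distance below 1 if that component is in the same place, and above 1 otherwise. Each place is shared by at least $k+1$ vectors, with no ties among the distances from any one of them.

For large $B$, every time therefore has the same $k$ nearest neighbours in both channels. By their definitions, $S$, $M$ and $L$ then equal 1 in both directions, even for independent signals. More generally, any scale-invariant statistic that is continuous at the limiting vectors reports only on the spikes, whose amplitudes can be chosen separately in the two channels.

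*Every method fails at the fraction $1/2$.* Take one record from the coupled solenoids of Sec. 3.4.1 and one from the uncoupled solenoids. Join the first half of one to the second half of the other. The result arises from either record by changing a fraction of the times that tends to $1/2$.

No method can decide whether the original pair was coupled. Any estimate of the limit (10) has error at least $1/2$ in one of the two cases. The threshold reached in Theorem 2 as $m$ grows is therefore optimal.

*The noise limits what can be resolved.* Let $x,y$ be independent, with $x$ nonconstant and $|x_t|\le1$. Add Gaussian white noise of fixed standard deviation $s$ to the second channel, and compare $(x_t,y_t)$ with the dependent pair $(x_t,y_t+cx_t)$.

Given the signals, the two noisy values at each time are at total variation distance at most $|c|/(\sqrt{2\pi}\,s)$. We can couple them, independently over time, so that they differ with at most this probability. If $|c|<\sqrt{2\pi}\,s\,\varepsilon$, the records then differ at fewer than $\varepsilon N$ times, with probability tending to one. At a fixed noise level, outliers can thus hide weak dependences from every method. Some condition linking noise and resolution, such as eq. (7), is unavoidable.

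## 4. Discussion

We have replaced the norm in delay space by the order statistics of the componentwise differences, and taken one median over times and ranks. For typical smooth invertible systems, the resulting measure has the following properties.

1. Its limit is unaffected by arbitrary outliers up to any prescribed fraction below $1/2$. This is optimal, and compares with at most $1/m$ for $S$, $M$ and $L$.
2. Its asymmetry is exactly a comparison of numbers of degrees of freedom, as Arnhold et al. argued heuristically for $S$. It identifies the driver whenever the response adds dimension.
3. It detects every dependence, functional or not, when one of the systems is a K-system.

The guarantees have limits. The proofs need $\log(N/k)$ to be large compared with $m$, and they give no useful bound for records of a few hundred points. For signals with substantial dynamical or measurement noise, Theorem 1 still holds but the interpretation (10) need not. When $D_X=D_Y$, as in smooth generalized synchronization, the limit gives no direction. Equal values of $D_Y$ and $D_{XY}$ also do not by themselves prove that $X$ acts on $Y$.

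We have not tested the measure numerically or on electroencephalograms. Reducing the factor $6^m$ in eq. (5), and comparing $\Gamma$ with $S$ and $L$ on recordings with stimulation artifacts, are the natural next steps.
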